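\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Integral lattices and branching rules]{Integral lattices and branching rules for the Siegel degenerate principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
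\subjclass[2020]{22E50, 11F27, 11E08}

\begin{document}

\begin{abstract}
We determine the restriction to $\Sp_{2n}(\OO)$ of every irreducible subquotient of the Siegel degenerate principal series of $\Sp_{2n}(F)$, where $F$ is a $p$-adic field with $p$ odd and $\OO$ is its ring of integers. The central case is the theta lift $R_n(U)$ of the trivial representation of the orthogonal group of a quadratic space $U$. Its irreducible constituents are shown to correspond to the isometry classes of integral lattices in $U$ that satisfy one inequality, which is vacuous for $\dim U\leq n$. We give the dimensions of the constituents in product form, and we find a basis for the span of the Siegel--Weil sections of the integral lattices in $U$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of odd residue characteristic with ring of integers $\OO$, and let $K=\Sp_{2n}(\OO)$. An irreducible smooth representation of $\Sp_{2n}(F)$ splits over the maximal compact subgroup $K$ into finite dimensional irreducibles, called its $K$-types. The branching problem asks for the $K$-types, their multiplicities and their dimensions.

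There is no classification of the irreducible representations of such compact groups in general rank, and few branching rules are known. In low rank they are available for $\GL_2$ \cite{C}, for the principal series of $\SL_2$ \cite{N} and for the unramified principal series of $\GL_3$ \cite{OSi}. In arbitrary rank they are available for the Grassmann representations of the general linear group (see \cite{Hi} and \cite{BO}, and \cite{OS} for the dimensions), for minimal representations \cite{Sa} and for the Weil representation (see \cite{Pr}, \cite{CMS}, \cite{MT} and \cite{T}). In this paper we solve the branching problem for all irreducible subquotients of the representations of $\Sp_{2n}(F)$ induced from characters of the Siegel parabolic subgroup.

Gustafson \cite{G} and Kudla and Rallis \cite{KR2} found these subquotients. In \cite{KR2} they are described in terms of the theta lifts $R_n(U)$ of the trivial representations of the orthogonal groups of quadratic spaces $U$. Over the real numbers the $K$-types of $R_n(U)$ are given by inequalities on highest weights \cite{KR1}. We show that over $F$ lattices take the place of highest weights:
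\begin{equation}\label{intro}
R_n(U)|_K=\bigoplus_{L}V_n(L^\#/L).
\end{equation}
Here $L$ runs over the isometry classes of integral lattices in $U$ whose discriminant module $L^\#/L$ has height at most $n$ (see Definition \ref{height}). The summands are irreducible and pairwise inequivalent, and their dimensions are explicit products. No condition is imposed on the dimension or on the ramification of $U$. The case $\dim U=1$ is the known rule for the even Weil representation.

Two reductions lead to \eqref{intro}. The first lowers $n$ by removing the cyclic summands of length at least two from a discriminant module. It is an integral version of the Fourier--Jacobi functor (see \cite{We}), and it gives trace preserving isomorphisms of Hecke algebras in the spirit of \cite{HM}. The second, based on the contractibility of a poset of submodules, passes to quadratic spaces over the residue field. The use of lattices to cut out finite dimensional pieces of the Weil representation goes back to Howe \cite{Ho}.

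The paper is arranged as follows. Section \ref{modules} recalls finite quadratic modules and their Weil representations. In Section \ref{results} we state the decomposition theorem for finite quadratic modules and deduce the branching rules from it. Section \ref{blocks} divides the induced representations into blocks. Section \ref{levelone} treats the block of level one. In Section \ref{FJ} we reduce the other blocks to this one and finish the proofs. We do not treat residue characteristic two, nor the non-hyperspecial maximal compact subgroups. The field $F$ is required to have characteristic zero only in Corollary \ref{subquotients}, which relies on \cite{KR2}.

\medskip
\noindent
{\bf Notation and conventions.} We write $\pp=\pi\OO$ for the maximal ideal, $q$ for the order of the residue field, and $t=q^{-1}$. We fix a character $\psi$ of $F$ which is trivial on $\OO$ and nontrivial on $\pp^{-1}$, and we let $\eta$ be the character of $\OO^\times$ of order two. The symmetric $n\times n$ matrices over $\OO$ and over $F$ form $\Sy$ and $\Sy_F$. Put
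\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
m(a)=\begin{pmatrix}a&0\\0&(a^{\mathsf T})^{-1}\end{pmatrix}
\]
for $x\in\Sy$ and $a\in\GL_n(\OO)$. The products $m(a)\bar u(x)$ form a subgroup $P\subset K$, and a character $\chi$ of $\OO^\times$ is viewed as the character $\chi(\det a)$ of $P$. We let $K$ act by left translation on
\[
I_n(\chi)=\{f\colon K\to\CC\text{ locally constant}\mid f(gp)=\chi(p)^{-1}f(g)\text{ for }p\in P\}.
\]
By the Iwasawa decomposition, these are the restrictions to $K$ of the Siegel degenerate principal series. A superscript $[l]$ denotes the vectors fixed by the principal congruence subgroup of level $\pp^l$. For $n=0$ the group $K$ is trivial and $I_0(\chi)=\CC$. We use the symbols $(a;q)_j=\prod_{h=0}^{j-1}(1-aq^h)$ and $\qb{n}{j}=(q;q)_n/\bigl((q;q)_j(q;q)_{n-j}\bigr)$.

\section{Finite quadratic modules and Weil representations}\label{modules}

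\subsection{Finite quadratic modules}

The facts in this subsection are classical, see \cite{Wa} and \cite{Sch}. A \emph{finite quadratic module} is a finite $\OO$-module $M$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle\colon M\times M\to F/\OO$. We consider such modules up to isometry and write $\ell(M)$ for the length. For $\alpha\in F$ of valuation $-l<0$, let $\langle\alpha\rangle$ be $\OO/\pp^l$ with the form $\alpha vw$. Every $M$ is an orthogonal sum
\[
M=\langle\alpha_1\rangle\oplus\cdots\oplus\langle\alpha_r\rangle,\qquad
\alpha_j\in\pi^{-\lambda_j}\OO^\times,\qquad \lambda_1\geq\cdots\geq\lambda_r\geq1.
\]
For each $l$, the units $\pi^l\alpha_j$ with $\lambda_j=l$ define a quadratic space $\overline M_l$ over the residue field. These spaces form a complete set of invariants of $M$. We call $r$ the rank of $M$, the $\lambda_j$ its parts, and $\prod\alpha_j\in F^\times/(F^\times)^2$ its determinant. We call $M$ \emph{elementary} if $\pp M=0$.

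If $N\subseteq M$ is isotropic, then $M'=N^\perp/N$ is called a \emph{reduction} of $M$, and we write $M'\preceq M$. This is a partial order. Every $M$ has a unique anisotropic reduction, and modules with the same anisotropic reduction form a \emph{Witt class}. The Witt classes form a group of order four under $\oplus$. The anisotropic modules are elementary: they are $0$ and the anisotropic plane, of even length, and the two lines, of odd length. For anisotropic $A$ let $A^\dagger$ be the other anisotropic module whose length has the same parity. Thus $\ell(A)+\ell(A^\dagger)=2$. Let $\Hy$ be the elementary hyperbolic plane.

\begin{defi}\label{height}
Write $M=Y\oplus A\oplus\Hy^i$, where $A$ is anisotropic and $Y$ has rank $k$ and no part equal to one. The height of $M$ is $h(M)=k+i$. If $h(M)\leq n$ we put
\[
M^\dagger=Y\oplus A^\dagger\oplus\Hy^{\,n-h(M)}.
\]
\end{defi}

For fixed $n$, the map $M\mapsto M^\dagger$ is an involution on the modules of height at most $n$. It changes the Witt class, and the ranks of $M$ and $M^\dagger$ add up to $2n+2$. (The symbol $A^\dagger$ always keeps its earlier meaning, which is the case $n=0$.)

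\subsection{Weil representations}

Let $U$ be a nondegenerate quadratic space over $F$, and write $\langle v,v\rangle$ for the Gram matrix of $v\in U^n$. The metaplectic cover splits over $K$, so the Weil representation gives a unitary representation $\omega$ of $K$ on the Schwartz space of $U^n$, see \cite{MVW}. We normalize the additive character so that
\begin{equation}\label{weil}
\omega(u(x))\phi(v)=\psi\bigl(-\tr x\langle v,v\rangle\bigr)\phi(v),\qquad
\omega(m(a))\phi(v)=\eta(\det a)^{\epsilon}\phi(va),
\end{equation}
where $\epsilon$ is the valuation of $\det U$ modulo two. The Weyl element acts by a Fourier transform. Hence the integral over $U^n$ transforms under $P$ by $\eta^\epsilon$, and
\[
f_\phi(g)=\int_{U^n}\bigl(\omega(g^{-1})\phi\bigr)(v)\,dv
\]
defines a $K$-map to $I_n(\eta^\epsilon)$. Its image is the restriction to $K$ of the module $R_n(U)$ of \cite{KR2}. (The definition there uses evaluation at $0$, which differs from the integral by the Weyl element.)

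Let $L\subset U$ be an integral lattice, that is, a lattice contained in its dual $L^\#$. Then $M=L^\#/L$ is a finite quadratic module with $\ell(M)\equiv\epsilon$ modulo two, and every finite quadratic module arises in this way. The functions supported on $(L^\#)^n$ and invariant under $L^n$ form a $K$-stable subspace, which we identify with $\CC[M^n]$. The elements $u(x)$ and $\bar u(x)$ generate $K$, so this representation $\omega_M$ depends only on $M$. If $\pp^lM=0$, it factors through $\Sp_{2n}(\OO/\pp^l)$. We write
\[
\Theta_n(M)=\{f_\phi\mid\phi\in\CC[M^n]\}\subset I_n(\eta^{\ell(M)}).
\]
The reductions of $M$ are the discriminant modules of the integral lattices containing $L$. Also, any Schwartz function lies in $\CC[(L^\#/L)^n]$ once $L$ is small enough. Therefore
\begin{equation}\label{union}
\Theta_n(M')\subseteq\Theta_n(M)\quad\text{for } M'\preceq M,\qquad
R_n(U)=\bigcup_L\Theta_n(L^\#/L).
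\end{equation}

\section{Irreducible constituents and branching rules}\label{results}

\subsection{Constituents and dimension formulas}

Let $c\geq1$, and let $Y$ be a finite quadratic module with parts $\lambda_1\geq\cdots\geq\lambda_k>c$, where $k\leq n$. With $m_l=\dim\overline Y_l$, set
\begin{equation}\label{Ndef}
N_n(Y,c)=q^{\sum_j(\lambda_j-c)(n-j+1)}\,(t^{n-k+1};t)_k\,
\prod_l\frac{q^{m_l(m_l-1)/2}}{|\mathrm{O}(\overline Y_l)|}.
\end{equation}
For $E=A\oplus\Hy^i$, with $A$ anisotropic of length $d$ and $0\leq i\leq n$, set
\begin{equation}\label{wdef}
w_n(E)=q^i\qb{n}{i}\frac{1+q^{n+1-d-2i}}{(-q^{1-d};q)_{n-i+1}\,(-q^{d};q)_i}.
\end{equation}
The branching rules rest on the following theorem, which is proved in Section \ref{FJ}.

\begin{thm}\label{main}
Let $\epsilon\in\{0,1\}$. The representation $I_n(\eta^\epsilon)$ is multiplicity free. To each finite quadratic module $M$ with $\ell(M)\equiv\epsilon\pmod2$ and $h(M)\leq n$ one can attach an irreducible subrepresentation $V_n(M)\subset I_n(\eta^\epsilon)$ with the following properties.
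\begin{enumerate}
\item[(a)] Every irreducible subrepresentation is of this form, and $V_n(M)=V_n(M')$ if and only if $M'\in\{M,M^\dagger\}$.
\item[(b)] For every finite quadratic module $M$ with $\ell(M)\equiv\epsilon$, of any height,
\[
\Theta_n(M)=\bigoplus_{M'\preceq M,\ h(M')\leq n}V_n(M').
\]
\item[(c)] If $M=Y\oplus E$ has height at most $n$, with $E$ elementary and $Y$ of rank $k$ without parts equal to one, then
\[
\dim V_n(M)=(-q;q)_n\,N_n(Y,1)\,w_{n-k}(E).
\]
\end{enumerate}
\end{thm}

The remaining characters are simpler, and are dealt with in Section \ref{blocks}.

\begin{prop}\label{generic}
Suppose that $\chi^2\neq1$, and let $c\geq1$ be minimal such that $\chi$ is trivial on $1+\pp^c$. Then $I_n(\chi)$ is multiplicity free. Its constituents are indexed by the finite quadratic modules $Y$ of rank at most $n$ whose parts all exceed $c$, and have dimensions
\[
q^{(c-1)n(n+1)/2}\,(-q;q)_n\,N_n(Y,c).
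\]
\end{prop}

\subsection{Branching rules}

We can now derive our main result.

\begin{thm}\label{lattices}
For every nondegenerate quadratic space $U$ over $F$ and every $n\geq1$,
\[
R_n(U)|_K=\bigoplus_LV_n(L^\#/L),
\]
where $L$ runs over the isometry classes of integral lattices in $U$ with $h(L^\#/L)\leq n$. The summands are irreducible and pairwise inequivalent.
\end{thm}

\begin{proof}
The set of discriminant modules of integral lattices in $U$ is closed under reduction. By \eqref{union} and Theorem \ref{main}(b), $R_n(U)$ is the sum of the stated representations. Any two integral lattices contain a third, so all these modules lie in one Witt class. By Theorem \ref{main}(a), distinct modules therefore give inequivalent representations. Finally, $L^\#/L$ determines the non-unimodular Jordan components of $L$. The rank and the determinant of the unimodular component are then fixed by $U$. Hence $L^\#/L$ determines $L$ up to isometry.
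\end{proof}

Suppose that $F$ has characteristic zero. By \cite{KR2} (see also \cite{G}), an irreducible subquotient $\Pi$ of a Siegel degenerate principal series of $\Sp_{2n}(F)$ is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] a full degenerate principal series representation;
\item[(ii)] $R_n(U)$, with $\dim U$ even and at most $n+1$;
\item[(iii)] the quotient of a degenerate principal series by the sum of its submodules $R_n(U)$, where $U$ runs over the one or two spaces of a given even dimension $m\leq n$ and a given determinant $\delta\in F^\times/(F^\times)^2$.
\end{enumerate}

\begin{cor}\label{subquotients}
The restriction $\Pi|_K$ is multiplicity free. In case \textup{(i)} it is given by Theorem \ref{main}(a) or Proposition \ref{generic}, and in case \textup{(ii)} by Theorem \ref{lattices}. In case \textup{(iii)}, let $\epsilon$ be the parity of the valuation of $\delta$, and write each constituent of $I_n(\eta^\epsilon)$ as $V_n(M)$ with $M$ of rank at most $n+1$. It occurs in $\Pi$ if and only if $M$ has rank greater than $m$, or has rank $m$ and determinant different from $\delta$.
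\end{cor}

\begin{proof}
Only case (iii) needs an argument. The rank of $M^\dagger$ is at least $n+1>m$, so $M^\dagger$ does not come from a lattice of rank $m$. The module $M$ comes from a lattice in a space of dimension $m$ and determinant $\delta$ exactly when it has rank $m$ and determinant $\delta$, or has rank less than $m$. In the latter case the unimodular component can be chosen to give the required determinant. Now apply Theorem \ref{lattices}.
\end{proof}

For an integral lattice $L$, let $f_L\in R_n(U)$ be the image of the indicator function of $(L^\#)^n$. Up to a scalar and the Weyl element, this is the Siegel--Weil section of $L$. Linear independence questions for the associated local densities are studied in \cite{BHS}.

\begin{cor}\label{sections}
The sections $f_L$, for $L$ as in Theorem \ref{lattices}, form a basis of the space of vectors in $R_n(U)$ on which $P$ acts by $\eta^\epsilon$. In particular they form a basis of the span of the sections of all integral lattices in $U$.
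\end{cor}

\begin{proof}
By Frobenius reciprocity each $V_n(M)$ contains exactly one line of such vectors. The section $f_L$ is such a vector, and it generates $\Theta_n(L^\#/L)$ by Lemma \ref{TM} below. By Theorem \ref{main}(b), its expansion along these lines is triangular for $\preceq$, with nonzero diagonal.
\end{proof}

We close the section by comparing with two known cases. Let $U=F$ with the form $vw$. The integral lattices are the ideals $\pp^j$, with cyclic discriminant modules of length $2j$. Theorem \ref{main}(c) gives the dimensions $1$ and $\frac12q^{2(j-1)n}(q^{2n}-1)$ for $j\geq1$. These are the dimensions of the $K$-types of the even Weil representation \cite{Pr}, \cite{CMS}. Next let $n=1$ and let $U$ be anisotropic of dimension four. Theorem \ref{lattices} then gives all constituents of $I_1(1)$ except the trivial one, as it should for the Steinberg representation of $\SL_2(F)$.

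\section{Blocks and multipliers}\label{blocks}

\subsection{The block decomposition}

Fix $\chi$, and let $c\geq1$ be minimal such that $\chi$ is trivial on $1+\pp^c$. The group $Q=u(\pp^c\Sy)P$ consists of the matrices whose upper right block vanishes modulo $\pp^c$. It has index $q^{(c-1)n(n+1)/2}(-q;q)_n$ in $K$. The big cell $B=u(\Sy)P$ consists of the matrices with invertible lower right block. Two Lagrangian subspaces over the residue field have a common Lagrangian complement, so
\begin{equation}\label{gauss}
K=P\,u(\Sy)\,P.
\end{equation}

For $y\in\Sy_F/\Sy$, let $\psi_y\in I_n(\chi)$ be the function supported on $B$ with $\psi_y(u(x))=\psi(\tr xy)$. The product $1_Q\psi_y$ with the indicator function of $Q$ depends only on the class of $y$ in $\Sy_F/\pp^{-c}\Sy$. These products form a basis of the space $W$ of functions in $I_n(\chi)$ supported on $Q$. For an orbit $\Omega\subset\Sy_F/\pp^{-c}\Sy$ of $\GL_n(\OO)$, acting by congruence, put
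\[
W_\Omega=\operatorname{span}\{1_Q\psi_y\mid y\in\Omega\}.
\]

\begin{prop}\label{blockprop}
Each $W_\Omega$ is an irreducible $Q$-module. Put $I_\Omega=\bigoplus_{g\in K/Q}gW_\Omega$. Then $I_n(\chi)=\bigoplus_\Omega I_\Omega$, and every $K$-endomorphism of $I_n(\chi)$ preserves every $I_\Omega$. If $\chi^2\neq1$, then each $I_\Omega$ is irreducible.
\end{prop}

\begin{proof}
The character $\chi$ extends to $Q$, trivially on $u(\pp^c\Sy)$. Thus $W$ is a twist of the space of locally constant functions on $Q/P\simeq\pp^c\Sy$. On $Q/P$ the element $m(a)$ acts by $x\mapsto axa^{\mathsf T}$, and $\bar u(b)$ acts by
\[
x\mapsto x(1+bx)^{-1}=axa^{\mathsf T},\qquad a=(1+xb)^{-1/2}.
\]
The binomial series converges because $x\in\pp\Sy$ and $q$ is odd. So the function $\sum_{y\in\Omega}\psi(\tr xy)$ is constant on $P$-orbits, and defines a $Q$-invariant kernel on $Q/P\times Q/P$. The associated operator is the projection onto $W_\Omega$, which is therefore $Q$-stable. It is irreducible, since the eigenlines of $u(\pp^c\Sy)$ in it have distinct characters and are permuted transitively by the $m(a)$.

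Let $T$ be a $K$-endomorphism, $f\in W_\Omega$ and $g\in K$. We must show that $1_Q\,g^{-1}Tf\in W_\Omega$. By \eqref{gauss} we may take $g=pu(x)$ with $p\in P$, and after replacing $f$ by $p^{-1}f$ we may take $p=1$. The operator $1_Q\,u(-x)T$ on $W$ commutes with $u(\pp^c\Sy)$, so it preserves each eigenline. This proves the claim.

Now let $\chi^2\neq1$. An endomorphism of $I_\Omega$ has the form $Tf(g)=\int_K\kappa(h^{-1}g)f(h)\,dh$, where $\kappa(pgp')=\chi(pp')^{-1}\kappa(g)$ for $p,p'\in P$. If $\kappa$ is supported on $Q$, then $T$ preserves $W_\Omega$ and is scalar. By \eqref{gauss} and diagonalization, it thus suffices to show that $\kappa(u(x))=0$ for $x=\diag(\xi,x')$ with $\xi\in\OO\setminus\pp^c$. Let $z$ be a unit in $1+\xi\OO$ and put $s=(z-z^{-1})/\xi\in\OO$. In the copy of $\SL_2(\OO)$ belonging to the first coordinate we have
\[
\begin{pmatrix}z&0\\s&z^{-1}\end{pmatrix}\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
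=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\begin{pmatrix}z^{-1}&0\\s&z\end{pmatrix}.
\]
Hence $\kappa(u(x))\neq0$ forces $\chi(z)^2=1$ for all such $z$. If $\xi$ is a unit, this contradicts $\chi^2\neq1$. Otherwise $c\geq2$, and $\chi$ is a nontrivial character of odd order on $1+\pp^{c-1}\subseteq1+\xi\OO$, which is again a contradiction.
\end{proof}

\begin{lem}\label{orbits}
The orbits $\Omega$ correspond bijectively to the finite quadratic modules $Y$ of rank at most $n$ whose parts all exceed $c$. The module $Y=\bigoplus_{j=1}^k\langle\alpha_j\rangle$ corresponds to the orbit of $\diag(\alpha_1,\ldots,\alpha_k,0,\ldots,0)$, and this orbit has $N_n(Y,c)$ elements.
\end{lem}

\begin{proof}
The matrix $\pi^cy$ defines an $F/\OO$-valued form on $\OO^n$, whose quotient by the radical is a finite quadratic module $Y'$. The group $\GL_n(\OO)$ is transitive on the surjections $\OO^n\to Y'$. So the orbit of $y$ is determined by $Y'$, and it identifies with the set of these surjections modulo $\mathrm{O}(Y')$. Here $Y'=\bigoplus\langle\pi^c\alpha_j\rangle$ has parts $\mu_j=\lambda_j-c$ and the same residual spaces as $Y$.

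There are $q^{n\sum\mu_j}(t^{n-k+1};t)_k$ surjections. The group $\mathrm{O}(Y')$ maps onto $\prod_l\mathrm{O}(\overline Y_l)$. The Cayley transform identifies the kernel with the skew-adjoint endomorphisms of $Y'$ that induce zero on all residual spaces. There are $q^{\sum(j-1)\mu_j-\sum m_l(m_l-1)/2}$ of these, and \eqref{Ndef} follows.
\end{proof}

Proposition \ref{generic} follows from Proposition \ref{blockprop} and Lemma \ref{orbits}.

\subsection{Multipliers}

From now on $\chi^2=1$, so that $c=1$. For $l\geq1$ the space $I_n(\chi)^{[l]}$ is the sum of the blocks with $\Omega\subset\pp^{-l}\Sy/\pp^{-1}\Sy$. In particular $I_n(\chi)^{[1]}$ is the block of the zero orbit. Put
\[
\HH_n^{l}(\chi)=\End_K\bigl(I_n(\chi)^{[l]}\bigr).
\]
For $T\in\HH_n^l(\chi)$, let $\tau_\Omega(T)$ be its trace on $I_\Omega$ divided by $\dim I_\Omega$. Since $T$ commutes with $u(\Sy)$, we have $T\psi_y=\widehat T(y)\psi_y$ on $B$, where
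\[
\widehat T(y)=(T\psi_y)(1),\qquad y\in\pp^{-l}\Sy/\Sy.
\]
We call $\widehat T$ the \emph{multiplier} of $T$. It is invariant under $\GL_n(\OO)$, because $T$ commutes with the $m(a)$.

\begin{lem}\label{multiplier}
The operator $T$ is determined by its multiplier. For $y$ representing an element of $\Omega$, the number $\tau_\Omega(T)$ is the average of $\widehat T(y+z)$ over $z\in\pp^{-1}\Sy/\Sy$.
\end{lem}

\begin{proof}
If $\widehat T=0$ then $1_BT1_B=0$. By \eqref{gauss}, any two cosets of $Q$ can be moved into $B$ by a single element of $K$. Hence $T=0$. Next, $1_QT$ acts on $W_\Omega$ by a scalar, and this scalar is $\tau_\Omega(T)$. Evaluate it on $1_Q\psi_y$, which is the average of the functions $\psi_{y+z}$.
\end{proof}

\begin{lem}\label{TM}
For each finite quadratic module $M$ there is a positive semidefinite $K$-endomorphism $T_M$ of $I_n(\eta^{\ell(M)})$ with image $\Theta_n(M)$ and, at every level, with multiplier
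\[
r_M(y)=\#\{v\in M^n\mid\langle v,v\rangle=y\}.
\]
Up to a positive scalar, $T_M$ has kernel $\kappa_M(h^{-1}g)$, where $\kappa_M(g)=|M|^{-n}\bigl(\mathbf1,\omega_M(g)\mathbf1\bigr)$ and $\mathbf1\in\CC[M^n]$ is the constant function. In particular $\kappa_M$ generates $\Theta_n(M)$.
\end{lem}

\begin{proof}
The map $\Phi\colon\phi\mapsto\bigl(\phi,\omega_M(\cdot)\mathbf1\bigr)$ is a positive multiple of $\phi\mapsto f_\phi$. So $\Phi\Phi^*$ is positive semidefinite with image $\Theta_n(M)$, and its kernel is $|M|^n\kappa_M(h^{-1}g)$. By \eqref{weil},
\begin{equation}\label{kappa}
\kappa_M(u(x))=|M|^{-n}\sum_{v\in M^n}\psi\bigl(\tr x\langle v,v\rangle\bigr).
\end{equation}
Hence the multiplier of $\Phi\Phi^*$ is $\operatorname{vol}(B)\,r_M$.
\end{proof}

\section{The block of level one}\label{levelone}

\subsection{Elementary modules}

The next proposition belongs to the theory of the theta correspondence over finite fields (compare \cite{AMR}), and the untwisted spherical functions in it are due to Stanton \cite{St}. We include a proof because we need the exact labeling.

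\begin{prop}\label{finite}
Let $A$ be anisotropic and put $\chi=\eta^{\ell(A)}$, $E_i=A\oplus\Hy^i$ and $E_i'=A^\dagger\oplus\Hy^i$. Then $I_n(\chi)^{[1]}$ is a sum of $n+1$ inequivalent irreducible representations $V_n(E_0),\ldots,V_n(E_n)$, which can be labeled so that
\[
\Theta_n(E_i)=\bigoplus_{j\leq\min(i,n)}V_n(E_j).
\]
For $0\leq i\leq n$ we have $V_n(E_i)=V_n(E'_{n-i})$ and $\dim V_n(E_i)=(-q;q)_n\,w_n(E_i)$.
\end{prop}

\begin{proof}
Modulo $\pp$ there are $n+1$ double cosets of $P$, so $\dim\HH^1_n(\chi)\leq n+1$. The $j$th double coset contains $u(x_j)$, where $x_j=\diag(1^j,0^{n-j})$, and consists of $\qb nj q^{j(j+1)/2}$ cosets. For elementary $E$, formula \eqref{kappa} gives $\kappa_E(u(x_j))=\gamma_E^{\,j}$, where $\gamma_E=|E|^{-1}\sum_{v\in E}\psi(\langle v,v\rangle)$. The evaluation of quadratic Gauss sums yields, with $d=\ell(A)$,
\[
\gamma_{E_i}=q^{-i}\gamma_A,\qquad |\gamma_A|^2=q^{-d},\qquad \gamma_A\overline{\gamma_{A^\dagger}}=-q^{-1}.
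\]

Write $\Theta_i=\Theta_n(E_i)$ and $\Theta_i'=\Theta_n(E_i')$, and put $\Theta_{-1}=\Theta'_{-1}=0$. Both sequences increase, by \eqref{union}. The kernels $\kappa_{E_0},\ldots,\kappa_{E_n}$ are linearly independent, by the Vandermonde determinant. So $\dim\End_K(\Theta_i)\geq i+1$ for $i\leq n$, and the same holds for $\Theta_i'$. By the $q$-binomial theorem, the trace of $T_{E_i}T_{E'_{i'}}$ is proportional to
\[
\sum_{j=0}^n\qb nj q^{j(j+1)/2}\bigl(-q^{-1-i-i'}\bigr)^j=\prod_{h=1}^n\bigl(1-q^{h-1-i-i'}\bigr).
\]
This vanishes for $i+i'=n-1$. Since both operators are positive semidefinite, $\Theta_i\perp\Theta'_{n-1-i}$. The bound $\dim\HH_n^1(\chi)\leq n+1$ now forces
\[
\dim\End_K(\Theta_i)=i+1,\qquad I_n(\chi)^{[1]}=\Theta_i\oplus\Theta'_{n-1-i}\qquad(-1\leq i\leq n).
\]
Let $V_n(E_i)$ be the orthogonal complement of $\Theta_{i-1}$ in $\Theta_i$. These $n+1$ spaces are nonzero, so the same bound shows that they are irreducible and inequivalent. Moreover $V_n(E_i)=\Theta_i\cap\Theta'_{n-i}=V_n(E'_{n-i})$.

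We compute the dimension from the value at the identity and the quadratic norm of the spherical function, as in \cite{OS}. The spherical function $\varphi_i$ of $V_n(E_i)$, normalized by $\varphi_i(1)=1$, is the combination of $\kappa_{E_0},\ldots,\kappa_{E_i}$ that is orthogonal to $\kappa_{E_0},\ldots,\kappa_{E_{i-1}}$. Thus $\varphi_i(u(x_j))=\gamma_A^{\,j}K_i(q^{-j})$, where $K_i$ is the orthogonal polynomial of degree $i$ with $K_i(1)=1$ for the weight $\qb nj q^{j(j+1)/2-dj}$. This is the $q$-Krawtchouk polynomial $K_i(q^{-j};q^{d-n-1},n;q)$. Its norm formula \cite[(14.15.2)]{KLS} reads
\[
\sum_{j=0}^n\qb nj q^{j(j+1)/2-dj}K_i(q^{-j})^2=w_n(E_i)^{-1}.
\]
Schur orthogonality gives $\dim V_n(E_i)=\bigl(\int_K|\varphi_i|^2\bigr)^{-1}=(-q;q)_n\,w_n(E_i)$.
\end{proof}

\subsection{Arbitrary modules}

The next statement is related to the depth zero theta correspondence of \cite{Pa}. Our proof is combinatorial.

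\begin{prop}\label{depthzero}
For every finite quadratic module $M$,
\[
\Theta_n(M)^{[1]}=\sum_{E\preceq M,\ \pp E=0}\Theta_n(E).
\]
\end{prop}

Let $\PP(M)$ be the set of submodules $C\subseteq M$ with $\pp C\subseteq C^\perp\subseteq C$, ordered by inclusion. For such $C$ the quotient $C/C^\perp$ is an elementary reduction of $M$. For a submodule $D$, let $\PP_D(M)$ consist of the $C\in\PP(M)$ that contain $D$.

\begin{lem}\label{contractible}
If $\pp\langle D,D\rangle=0$, then the order complex of $\PP_D(M)$ is contractible.
\end{lem}

\begin{proof}
We use induction on $\ell(M)$. If $\pp M=0$, then $M$ is the greatest element of $\PP_D(M)$.

Suppose that $N=\pp D$ is nonzero. It is isotropic and $D\subseteq N^\perp$. Every $C\in\PP_D(M)$ satisfies $N\subseteq C^\perp\subseteq C\subseteq N^\perp$. So $\PP_D(M)\simeq\PP_{D/N}(N^\perp/N)$, and the induction hypothesis applies.

Finally suppose that $\pp D=0$ and that the largest part of $M$ is $l\geq2$. Put $N=\pp^{l-1}M$. Then $N^\perp$ is the kernel of multiplication by $\pi^{l-1}$, so it contains $N$, $D$ and $\pp M$. For $C\in\PP_D(M)$ we have
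\[
\pp(C+N)=\pp C\subseteq C^\perp\cap N^\perp=(C+N)^\perp\subseteq C+N,
\]
so $C+N\in\PP_D(M)$. If moreover $C\supseteq N$, then
\[
\pp(C\cap N^\perp)\subseteq C^\perp+N=(C\cap N^\perp)^\perp\subseteq C\cap N^\perp,
\]
so $C\cap N^\perp\in\PP_D(M)$. An order preserving self-map of a poset which is everywhere above, or everywhere below, the identity is homotopic to the identity \cite[1.3]{Q}. The retractions $C\mapsto C+N$ and $C\mapsto C\cap N^\perp$ therefore give a homotopy equivalence
\[
\PP_D(M)\simeq\{C\in\PP_D(M)\mid N\subseteq C\subseteq N^\perp\}\simeq\PP_{(D+N)/N}(N^\perp/N),
\]
and the induction hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{depthzero}]
The right side is contained in the left by \eqref{union}. Let $z\in\pp^{-1}\Sy/\Sy$, and let $v\in M^n$ have Gram matrix $z$. Lemma \ref{contractible} applies to the submodule $D$ generated by the entries of $v$, so $\PP_D(M)$ has Euler characteristic one. Summing over $v$ gives
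\[
r_M(z)=\sum_{C_0\subsetneq\cdots\subsetneq C_j}(-1)^j\,|C_0^\perp|^n\,r_{C_0/C_0^\perp}(z),
\]
where the sum is over all nonempty chains in $\PP(M)$. By Lemmas \ref{multiplier} and \ref{TM}, the restriction of $T_M$ to level one is a linear combination of operators $T_E$ with $E\preceq M$ elementary. Its image is $\Theta_n(M)^{[1]}$, which proves the other inclusion.
\end{proof}

\section{Fourier--Jacobi reduction}\label{FJ}

\subsection{Lowering the rank}

\begin{prop}\label{step}
Let $n\geq1$, and let $\alpha\in F$ have valuation $-l\leq-2$. There is a unital algebra homomorphism
\[
J_\alpha\colon\HH_n^l(\chi)\longrightarrow\HH_{n-1}^l(\chi\eta^l)
\qquad\text{with}\qquad
\widehat{J_\alpha T}(y')=\widehat T\bigl(\diag(\alpha,y')\bigr).
\]
\end{prop}

\begin{proof}
Let $e_1,\ldots,e_n,e_1^*,\ldots,e_n^*$ be the standard symplectic basis. The group $P$ is the stabilizer of the Lagrangian $\Lambda$ spanned by the $e_j^*$. Let $K'\simeq\Sp_{2n-2}(\OO)$ be the subgroup fixing $e_1$ and $e_1^*$, and put $P'=P\cap K'$. The stabilizer of $e_1$ is $HK'$, where $H$ is a Heisenberg group. The center of $H$ consists of the transvections $\zeta(s)=u(\diag(s,0,\ldots,0))$. Put
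\[
X=\{f\in I_n(\chi)^{[l]}\mid f(\zeta(s)g)=\psi(\alpha s)f(g)\text{ for all }s\in\OO,\ g\in K\}.
\]

We first show that each $f\in X$ is supported on $HK'P$. Suppose that $e_1\in g\Lambda$ modulo $\pp$. For $s\in\pp^{l-1}$, the transvection $g^{-1}\zeta(s)g$ is then congruent modulo $\pp^l$ to an element of $\bar u(\Sy)$. So $f(g)=\psi(\alpha s)f(g)$ for these $s$, and $f(g)=0$. In the other case $g\Lambda$ contains a vector that has the same pairing with $e_1$ as $e_1^*$ has. The group $H$ acts simply transitively on such vectors. So for some $h\in H$ the Lagrangian $h^{-1}g\Lambda$ contains $e_1^*$, and then $h^{-1}g\in K'P$. Considering the image of $e_1^*$ also shows that $HK'\cap P=(H\cap P)P'$.

Let $\rho$ be the subspace of $\CC[\langle\alpha\rangle^n]$ consisting of the functions supported on $v_1=1$. It is stable under $HK'$ and has dimension $q^{l(n-1)}$. By \eqref{weil}, $\zeta(s)$ acts on it by $\psi(-\alpha s)$, and $H$ acts by all translations and all characters in the variables $v_2,\ldots,v_n$. Hence $\rho$ is irreducible under $H$. The functional $\Sigma(\phi)=\sum_v\phi(v)$ is invariant under $H\cap P$ and transforms under $P'$ by $\eta^l$. Consequently, for $\phi\in\rho$ and $f'\in I_{n-1}(\chi\eta^l)^{[l]}$, the formula
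\begin{equation}\label{tensor}
f(hg'p)=\chi(p)^{-1}f'(g')\,\Sigma\bigl(\omega_{\langle\alpha\rangle}(hg')^{-1}\phi\bigr)
\qquad(h\in H,\ g'\in K',\ p\in P)
\end{equation}
defines an element $f\in X$, extended by zero outside $HK'P$. We obtain an $HK'$-map
\[
\rho\otimes I_{n-1}(\chi\eta^l)^{[l]}\longrightarrow X,
\]
where $H$ acts trivially on the second factor. Its kernel has the form $\rho\otimes X'$ because $\rho$ is irreducible under $H$, and $X'=0$ by \eqref{tensor}. By the support statement, an element of $X$ is determined by $q^{l(n-1)}$ values above each point of $K'/P'$ modulo $\pp^l$. Comparing dimensions shows that the map is an isomorphism.

Any $T\in\HH_n^l(\chi)$ preserves $X$ and commutes with $HK'$. By Schur's lemma it acts on $X$ as $1\otimes J_\alpha T$ for a unique $J_\alpha T\in\HH_{n-1}^l(\chi\eta^l)$, and $J_\alpha$ is a unital homomorphism. Let $\phi_0$ be the delta function at $(1,0,\ldots,0)$. By \eqref{weil} and \eqref{tensor}, the tensor $\phi_0\otimes\psi_{y'}$ is sent to $\psi_{\diag(\alpha,y')}$. Applying $T$ and evaluating at the identity gives the formula for the multiplier.
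\end{proof}

Now fix an orbit $\Omega$ with representative $y=\diag(\alpha_1,\ldots,\alpha_k,0,\ldots,0)$, where $\alpha_j$ has valuation $-\lambda_j$ and $\lambda_1\geq\cdots\geq\lambda_k\geq2$. Put
\[
Y=\langle\alpha_1\rangle\oplus\cdots\oplus\langle\alpha_k\rangle,\qquad n'=n-k,\qquad\chi'=\chi\eta^{\ell(Y)}.
\]
Starting from a $K$-endomorphism $T$ of $I_n(\chi)$, restrict to level $\lambda_1$ and apply $J_{\alpha_1}$. Then restrict to level $\lambda_2$ and apply $J_{\alpha_2}$, and so on. Finally restrict to level one. The result is an element $JT\in\HH_{n'}^1(\chi')$ with
\begin{equation}\label{J}
\widehat{JT}(z)=\widehat T\bigl(\diag(\alpha_1,\ldots,\alpha_k,z)\bigr).
\end{equation}

\begin{lem}\label{trace}
We have $\tau_0(JT)=\tau_\Omega(T)$, where $\tau_0$ is the normalized trace on $I_{n'}(\chi')^{[1]}$. The map $J$ induces an injective homomorphism $\End_K(I_\Omega)\to\HH_{n'}^1(\chi')$.
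\end{lem}

\begin{proof}
Let $\alpha$ have valuation at most $-2$, and let $s$ and the entries of the vector $b$ lie in $\pp^{-1}$. The matrices
\[
\begin{pmatrix}\alpha+s&b^{\mathsf T}\\ b&y'\end{pmatrix}
\qquad\text{and}\qquad
\diag\bigl(\alpha+s,\ y'-(\alpha+s)^{-1}bb^{\mathsf T}\bigr)
\]
are congruent over $\OO$. The term $(\alpha+s)^{-1}bb^{\mathsf T}$ is integral, and $(\alpha+s)/\alpha\in1+\pp$ is a square. So modulo $\Sy$ both matrices are congruent to $\diag(\alpha,y')$. Applying this $k$ times, we find for $z\in\pp^{-1}\Sy/\Sy$ that
\[
\widehat T(y+z)=\widehat T\bigl(\diag(\alpha_1,\ldots,\alpha_k,z')\bigr),
\]
where $z'$ is the lower right $n'\times n'$ block of $z$. The first assertion follows from \eqref{J} and Lemma \ref{multiplier}.

The homomorphism $J$ factors through a finite dimensional semisimple algebra $\HH_n^l(\chi)$, whose ideals are generated by idempotents. For an idempotent $e$ we have $Je=0$ if and only if $\tau_0(Je)=0$. By the first assertion this holds if and only if $e$ vanishes on $I_\Omega$.
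\end{proof}

\subsection{Proof of Theorem \ref{main}}

We keep the notation $\Omega$, $Y$, $n'$, $\chi'$ and take $\chi=\eta^\epsilon$.

\begin{lem}\label{image}
Let $M$ be a finite quadratic module with $\ell(M)\equiv\epsilon$. The image of $JT_M$ is the sum of the spaces $\Theta_{n'}(E)$ over the elementary modules $E$ with $Y\oplus E\preceq M$.
\end{lem}

\begin{proof}
Let $v\in M^k$ have Gram matrix $\diag(\alpha_1,\ldots,\alpha_k)$. Let $C_v$ be the submodule generated by its entries, and put
\[
N_v=C_v\cap C_v^\perp,\qquad M_v=C_v^\perp/N_v.
\]
Then $C_v/N_v\simeq Y$ and $N_v^\perp=C_v+C_v^\perp$. Hence $N_v^\perp/N_v\simeq Y\oplus M_v$, and in particular $\eta^{\ell(M_v)}=\chi'$. Sorting $n$-tuples by their first $k$ entries gives
\[
r_M\bigl(\diag(\alpha_1,\ldots,\alpha_k,z)\bigr)=\sum_v|N_v|^{n'}r_{M_v}(z).
\]
By \eqref{J} and Lemma \ref{multiplier}, $JT_M$ is the restriction of $\sum_v|N_v|^{n'}T_{M_v}$ to level one. The summands are positive semidefinite, so its image is $\sum_v\Theta_{n'}(M_v)^{[1]}$. By Proposition \ref{depthzero}, this is the sum of the $\Theta_{n'}(E)$ with $E$ elementary and $E\preceq M_v$ for some $v$.

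If $E\preceq M_v$, then $Y\oplus E\preceq Y\oplus M_v\preceq M$. Conversely, suppose that $Y\oplus E=N^\perp/N$, and lift the generators of $Y$ to $v\in(N^\perp)^k$. Then $N_v\subseteq N\subseteq C_v^\perp$, and the reduction of $M_v$ by $N/N_v$ is $(N^\perp\cap C_v^\perp)/N=E$.
\end{proof}

Apply the lemma to $M=Y\oplus E$, with $E$ elementary and $\eta^{\ell(E)}=\chi'$. If $E'$ is elementary and $Y\oplus E'\preceq Y\oplus E$, then $E'$ lies in the Witt class of $E$ and $\ell(E')\leq\ell(E)$. So $E'\preceq E$, and the image of $JT_{Y\oplus E}$ is $\Theta_{n'}(E)$.

By Proposition \ref{finite}, $\HH_{n'}^1(\chi')\simeq\CC^{n'+1}$. The projection onto $\Theta_{n'}(E)$ is thus a polynomial in $JT_{Y\oplus E}$, and these projections span $\HH_{n'}^1(\chi')$. Together with Lemma \ref{trace}, this gives an isomorphism
\[
J\colon\End_K(I_\Omega)\xrightarrow{\ \sim\ }\HH_{n'}^1(\chi')
\]
which preserves normalized traces. So $I_\Omega$ is multiplicity free, and by Proposition \ref{blockprop} so is $I_n(\eta^\epsilon)$.

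The conditions $h(Y\oplus E)\leq n$ and $h(E)\leq n'$ are equivalent. When they hold, define $V_n(Y\oplus E)\subset I_\Omega$ as the image of the idempotent that $J$ sends to the projection onto $V_{n'}(E)$.

Part (a) now follows from Lemma \ref{orbits} and Proposition \ref{finite}. For part (b), Lemma \ref{image} and Proposition \ref{finite} show that the constituents of $I_\Omega$ on which $T_M$ is nonzero are the $V_n(Y\oplus E)$ with $Y\oplus E\preceq M$ and $h(Y\oplus E)\leq n$. None is repeated, since the reductions of $M$ lie in one Witt class. Summing over $\Omega$ gives (b). Finally, equality of normalized traces gives
\[
\dim V_n(Y\oplus E)=w_{n'}(E)\dim I_\Omega=w_{n-k}(E)\,(-q;q)_n\,N_n(Y,1),
\]
which is (c).\qed

\end{document}
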